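# The Anomalous Drude Phase Diagram for Quantum Lattice Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous Drude model postulates a power law for the motion between collisions and treats successive flights as independent. Both postulates are removed here. The flights are generated by a general stationary lattice Hamiltonian, and the collisions are random phase kicks with long-tailed waiting times. The four-phase diagram of diffusion exponents is proved in every dimension, also with magnetic fields or with interactions. In the Lévy walk phase, the independent-flight formula is exact to leading order. In the two phases dominated by collisions, a corrected Drude formula is proved for time-reversal invariant Hamiltonians. For the random dimer chain with collision time $\tau$, it gives the diffusion coefficient $\tau^{1/2+o(1)}$.

---

In Drude's picture a charge flies freely between collisions, and each collision erases its memory. Schulz-Baldes [1] let a flight of duration $s$ cover a distance $s^\sigma$, as an imitation of quantum motion in an aperiodic solid, and gave the waiting times a tail $s^{-\mu}$. He found four phases in the $(\sigma,\mu)$ plane. Such generalized Lévy walks have since been analyzed in detail [2–4], always with a prescribed free motion and independent flights. In a solid, however, a collision leaves the particle where it was in the frozen potential, so successive flights are correlated. The quantum derivation of the anomalous Drude formula [5] discards these correlations through the relaxation time approximation. Here they are kept.

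The first ingredient is the free motion. Let $H$ be a Hamiltonian of finite range on $\ell^2(\mathbb Z^d)$ whose matrix elements form a bounded stationary random field, with $|H(x,x+e_1)|$ bounded away from zero. This covers periodic, quasiperiodic and disordered potentials. It also covers magnetic fields, after a random gauge transformation. We call $H$ *real* if its matrix elements are real, and write $X$ for the first coordinate.

The second ingredient is the collision. It multiplies the wave function by $e^{i\theta(x)}$, where $\theta$ is drawn afresh each time, has stationary increments, and satisfies

$$\rho=\sup_{x\ne0}\big|\mathbf E\,e^{i(\theta(x)-\theta(0))}\big|<1 .\tag{1}$$

One example is a momentum transfer $\theta(x)=p\cdot x$, where $p$ has a density. Another is given by independent uniform phases, which on average act as a position measurement.

Finally, the collisions occur at times $T_n=S_1+\dots+S_n$, with $T_0=0$. The waiting times are independent, have a density, and satisfy

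$$\mathbf P(S>s)=F(s/\tau),\qquad F(s)\sim s^{-\mu}\quad(s\to\infty).\tag{2}$$

The exponential law is admitted as $\mu=\infty$. If $H$ is not real, we exclude the single value $\mu=1$.

Let $M(t)$ and $m(t)$ be the mean of $X^2$ at time $t$, with and without collisions, for a particle started at the origin. All randomness is averaged.

Everything below, except (7), also holds for an interacting gas. By this we mean spinless fermions with a real $H$ as above and a bounded, stationary, finite-range density interaction, at infinite temperature and any filling in $(0,1)$. The collisions are $\exp(i\sum_x\theta(x)n_x)$ with independent identically distributed phases. Then $M$ and $m$ denote the variance per site of the time-integrated total current. The gas counts as a real Hamiltonian.

---

The two diffusion exponents are defined by

$$2\sigma=\limsup_{t\to\infty}\frac{\log m(t)}{\log t},\qquad 2\eta=\limsup_{t\to\infty}\frac{\log M(t)}{\log t}.\tag{3}$$

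No regularity of $m$ is assumed. Let $N$ be the number of flights begun by time $t$, let $\mathcal N(t)=\mathbf EN$, and let $\ell_n=\min(S_{n+1},t-T_n)$. Independent flights would give

$$M_0(t)=\mathbf E\sum_{0\le n<N}m(\ell_n).\tag{4}$$

For $m(s)\propto s^{2\sigma}$, this is the quantity computed in [1].

**The main result** is that, for every Hamiltonian and every collision law above,

$$2\eta=\min(\mu,1)+\max(2\sigma-\mu,0).\tag{5}$$

Inside the four regions one has more precisely, as $t\to\infty$:

| | Region | $\eta$ | Mean square displacement |
|---|---|---|---|
| **I** | $\mu>\max(1,2\sigma)$ | $\frac12$ | $M(t)\sim\Delta\,t/\mathbf ES$ |
| **II** | $1<\mu<2\sigma$ | $\sigma+\frac{1-\mu}2$ | $M(t)=M_0(t)+O(t^{2\eta-\delta})$ for some $\delta>0$ |
| **III** | $2\sigma<\mu<1$ | $\frac\mu2$ | $M(t)\sim\Delta\,\frac{\sin\pi\mu}{\pi\mu}\,(t/\tau)^\mu$ |
| **IV** | $\mu<\min(1,2\sigma)$ | $\sigma$ | $M(t)\asymp t^{2\sigma}$ whenever $m(t)\asymp t^{2\sigma}$ |

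Here $\Delta\in(0,\infty)$ is the variance gained per collision. For independent flights it would equal $\mathbf E\,m(S)$.

To describe its true size, let $f(x)$ be a square-integrable stationary function of the disorder (for the gas, a diagonal observable). Let $m_f(s)$ be the free mean square increment of the corrected position $X+f$. For real $H$ and $\mu>2\sigma$, the **corrected Drude formula** is

$$c\,\Delta_0\le\Delta\le C\,\Delta_0,\qquad \Delta_0=\inf_f\mathbf E\,m_f(S)\le\mathbf E\,m(S).\tag{6}$$

The constants depend only on $\rho$, and the lower bound does not require $H$ to be real.

For a chain with unit nearest-neighbor hopping, let $\mathcal T_E(\ell)$ be the transfer matrix across $\ell$ sites at energy $E$. Then, for $\mu>2\sigma$ and $\tau\ge2$,

$$\Delta\ge c\,\tau^2\int_{\mathbb R}\frac{dE}{\mathbf E\|\mathcal T_E(\lceil\tau\rceil)\|^2},\tag{7}$$

where $c$ depends only on $\rho$ and $F$.

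Some comments on the regions are in order. In region **I**, diffusion and a central limit theorem are known for Markovian noise on top of a vanishing, periodic or suitably random potential [6–8]. The weak-noise asymptotics proved there concern ballistic or localized free motion. For intermediate $\sigma$, the Drude scaling $D\sim\tau^{2\sigma-1}$ is stated in [8] as an expectation. For the present noise, (6) proves its upper half for every real $H$, and (7) gives the lower half for the random dimer chain, where $\sigma=3/4$.

In region **II**, a single long flight dominates, as in the classical big jump principle [4]. The correlations then drop out. If $m(t)\sim C_0t^{2\sigma}$, evaluating (4) gives

$$M(t)\sim\frac{2\sigma C_0\,\tau^\mu}{(2\sigma-\mu)(1+2\sigma-\mu)\,\mathbf ES}\;t^{1+2\sigma-\mu}.\tag{8}$$

Thus the factor $\tau^{\mu-1}$ of [1] and its prefactor survive unchanged.

In region **III**, subdiffusion of this type has been found by approximate theory and numerics for the kicked rotor [9], and numerically for a driven chain [10]. (The table in [1] prints $\eta=\mu$, but its Laplace formula gives $\mu/2$.) In region **IV**, the collisions do not change the order of growth.

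---

The proofs use a Hilbert space of observables. For one particle, let $\mathcal H$ be the space of covariant operators with scalar product $\langle O,O'\rangle=\mathbf E\langle0|O^*O'|0\rangle$. Put

$$L=[H,\,\cdot\,],\qquad U_s=e^{isL},\qquad J=i[H,X].$$

Let $P$ be the projection onto diagonal operators, and let $Q=1-P$.

A collision acts by $\mathcal RO=e^{-i\theta}Oe^{i\theta}$. Once the phases are adjoined to the disorder, $\mathcal R$ is unitary, and averaging over a collision is an orthogonal projection. With $\kappa=\mathbf E\mathcal R$ on $\mathcal H$,

$$\mathcal RP=P,\qquad\kappa P=P\kappa=P,\qquad\|\kappa Q\|\le\rho,\qquad PJ=0.\tag{9}$$

Three further facts are needed.

(a) Some $g_0$ in the domain of $L$ has $PLg_0=0$ and $\langle g_0,J\rangle\neq0$. Take $g_0(x,y)=J(x,y)/|H(x,y)|^2$ for $y=x\pm e_1$, and zero otherwise. The two bonds at $x$ cancel in $[H,g_0](x,x)$, and $\langle g_0,J\rangle=2$.

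(b) For real $H$, transposition is a unitary involution $\Theta$ with $\Theta U_s=U_{-s}\Theta$, $\Theta J=-J$ and $\Theta P=P\Theta=P$.

(c) For one particle, $L$ is bounded and $PLP=0$.

For the gas, $\mathcal H$ is the completion of the covariant, number-conserving local observables. The scalar product is the disorder-averaged connected correlation, summed over translations. By the Lieb–Robinson bound, $U_s$ is a strongly continuous unitary group on it [11]. The projection $P$ keeps the part that is diagonal in the occupation basis. The map $\kappa$ multiplies an observable that changes $k\ge2$ occupation numbers by $|\mathbf Ee^{i\theta}|^k$, so (9) holds. Facts (a) and (b) hold for the second-quantized operators, since the interaction contributes nothing to $PLg_0$. Fact (c) will be used only for non-real $H$.

Put $Y_s=\int_0^sU_rJ\,dr$ and $Y^f_s=Y_s+(U_s-1)f$ for $f\in P\mathcal H$. Then

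$$m(s)=\|Y_s\|^2,\qquad m_f(s)=\|Y_s^f\|^2,\qquad Y_{s+r}=Y_s+U_sY_r.$$

Write $\bar m(s)=\sup_{r\le s}m(r)$. Since collisions commute with $X$, the displacement operator is

$$Z(t)=\sum_{n<N}W_nY_{\ell_n},\qquad W_n=U_{S_1}\mathcal R_1\cdots U_{S_n}\mathcal R_n,\tag{10}$$

and $M(t)=\mathbf E\|Z(t)\|^2$.

From renewal theory [12] we use

$$\mathbf E\sum_{n<N}\varphi(S_{n+1})=\mathcal N\,\mathbf E\varphi(S),\qquad\mathbf EN^2\le2\mathcal N^2.\tag{11}$$

The inequality follows by restarting the process at each $T_n\le t$. Moreover, $\mathcal N\sim t/\mathbf ES$ for $\mu>1$, $\mathcal N=t^{1-o(1)}$ for $\mu=1$, and $\mathcal N\,\mathbf P(S>t)\to\sin(\pi\mu)/(\pi\mu)$ for $\mu<1$.

Finally, the function $a(\lambda)=\mathbf E(1-\cos\lambda S)$ satisfies

$$a(\lambda)\ge c\,\min\big(1,|\tau\lambda|^{\min(\mu,2)}\big),\tag{12}$$

with $c$ depending only on $F$. For small $\lambda$ this follows from $a\ge c\lambda^2\,\mathbf E[S^2;S\le1/|\lambda|]$. For other $\lambda$ it follows from continuity, positivity and the Riemann–Lebesgue lemma.

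---

The basic estimate adapts the martingale method of Kipnis and Varadhan [13] to the unitaries $W_n$ and the random index $N$. Let $A=\mathbf EU_S$ and $G=A\kappa$, and define

$$q(g)=\|Qg\|^2+\langle g,a(L)g\rangle,\qquad |b|_\epsilon=\sup_{g}\frac{|\langle g,b\rangle|}{(q(g)+\epsilon\|g\|^2)^{1/2}}.$$

With constants depending only on $\rho$,

$$2\,\mathrm{Re}\langle g,(1-G)g\rangle=\mathbf E\|g-U_S\mathcal Rg\|^2\asymp q(g).\tag{13}$$

Indeed, the fluctuation of $\mathcal R$ alone contributes $\|g\|^2-\|\kappa g\|^2\ge(1-\rho^2)\|Qg\|^2$ to the middle term. Also $\|(1-\mathcal R)g\|\le2\|Qg\|$ and $\mathbf E\|g-U_Sg\|^2=2\langle g,a(L)g\rangle$. The triangle inequality then gives both bounds.

Let $\xi(S)\in\mathcal H$ be square integrable, with mean $b$. We claim that

$$\mathbf E\Big\|\sum_{n<N}W_n\xi(S_{n+1})\Big\|^2\le C\,\mathcal N\,\Big(\mathbf E\|\xi(S)\|^2+|b|^2_{1/\mathcal N}\Big),\tag{14}$$

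where $C$ depends only on $\rho$.

For any $g\in\mathcal H$, set

$$b'=b-(1-G)g,\qquad \zeta=\xi(S)-b+U_S\mathcal Rg-Gg.$$

Let $\zeta_n$ be this expression with $S_n$ and $\mathcal R_n$ inserted. Telescoping gives

$$\sum_{n<N}W_n\xi(S_{n+1})=\sum_{n<N}W_n\zeta_{n+1}+g-W_Ng+\sum_{n<N}W_nb'.\tag{15}$$

The variable $\zeta_{n+1}$ is centered and independent of $W_n$ and of the event $\{n<N\}$. Hence the terms of the first sum on the right are orthogonal. Its mean square is $\mathcal N\,\mathbf E\|\zeta\|^2$, which is at most $C\mathcal N(\mathbf E\|\xi\|^2+q(g))$ by (13).

Now choose $\epsilon=1/\mathcal N$ and $g=(1+\epsilon-G)^{-1}b$, so that $b'=\epsilon g$. Pairing the equation for $g$ with $g$ gives $q(g)+\epsilon\|g\|^2\le C|b|_\epsilon^2$. The remaining terms in (15) have norm at most $(2+\epsilon N)\|g\|$. Together with (11), this proves (14).

It remains to bound the mean displacement $b_K=\mathbf E[Y_S;S\le K]$, which carries the correlations between flights.

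For real $H$, fact (b) gives $\Theta Y_s=Y_{-s}=-U_{-s}Y_s$. Therefore

$$\langle g,Y_s\rangle=\langle Qg,Y_s\rangle+\tfrac12\langle(1-U_s)Pg,Y_s\rangle .$$

Since $\mathbf E\|(1-U_S)Pg\|^2\le Cq(g)$, the Cauchy–Schwarz inequality yields

$$|b_K|_0^2\le C\,\mathbf E[m(S);S\le K]\tag{16}$$

with an absolute constant. The same argument applies to $Y^f$ and $m_f$.

For general $H$, fix $\tau$. Fix also $\sigma'$ with $2\sigma'\ne\mu$ and $m(s)\le Cs^{2\sigma'}$ for $s\ge1$; any $\sigma'>\sigma$ has the latter property. We claim that, for $1\le K\le\infty$,

$$\mathbf E\,\bar m(S\wedge K)+|b_K|_\epsilon^2\le C\max(1,K^{2\sigma'-\mu}),\tag{17}$$

provided $\epsilon\ge cK^{-\mu}$ in the case $\mu<1$.

The bound on the first term follows from (2), so (16) settles the real case. Otherwise, let $\nu$ be the spectral measure of $J$ for $L$. Write $b_K=h(L)J$, with

$$h(\lambda)=\mathbf E\big[(e^{i\lambda S}-1)/(i\lambda);\,S\le K\big].$$

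Put $h_0=\mathbf E[S;S\le K]$ if $\mu>1$, and $h_0=0$ if $\mu<1$. Since $PJ=0$,

$$|b_K|_\epsilon\le h_0\|J\|+\Big(\int\frac{|h-h_0|^2}{a+\epsilon}\,d\nu\Big)^{1/2}.$$

The integrand is bounded for $|\lambda|\ge1$. For $r=1/|\lambda|>1$, put $r_K=r\wedge K$ and use (12):

- If $\mu<1$, then $|h|\le\mathbf E[S\wedge2r;S\le K]\le Cr_K^{1-\mu}$ and $a+\epsilon\ge cr_K^{-\mu}$. The integrand is at most $Cr_K^{2-\mu}$.
- If $1<\mu<2$, then $|h-h_0|\le2\mathbf E[S(1\wedge S/r);S\le K]\le Cr_K^{2-\mu}/r$. The integrand is again at most $Cr_K^{2-\mu}$.
- The same expectation bounds the integrand by $C\log^2(2r_K)$ if $\mu=2$, and by a constant if $\mu>2$.

On the other hand, $m(r)=\int4\lambda^{-2}\sin^2(\lambda r/2)\,d\nu$ implies

$$\nu([-1/r,1/r])\le2m(r)/r^2\le Cr^{2\sigma'-2}.$$

Summation over dyadic $r\le K$ proves (17).

---

We can now determine the exponent. Apply (14) to $\xi(s)=Y_s\mathbf 1_{s\le K}$ with $K=t$. The resulting sum differs from $Z(t)$ only in its last term. The squared norm of the difference is at most $\bar m(S_N\wedge K)$, whose mean is at most $\mathcal N\,\mathbf E\bar m(S\wedge K)$ by (11). Hence

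$$M(t)\le C\,\mathcal N(t)\max(1,t^{2\sigma'-\mu}).\tag{18}$$

Letting $\sigma'\downarrow\sigma$ gives the upper bound in (5).

For a lower bound, note that every vector $z$ satisfies

$$\int_0^{2t}\|z+Y_s\|^2ds\ge\frac12\int_0^t\|Y_{s+t}-Y_s\|^2ds=\frac t2\,m(t).$$

Apply this, with $z=W_n^{-1}Z(T_n)$, to each flight that starts before $t$ and lasts longer than $2t$. It follows that

$$\frac1t\int_0^{3t}M(s)\,ds\ge\frac12\,\mathcal N(t)\,\mathbf P(S>2t)\,m(t).\tag{19}$$

This proves (5) for $\mu\le2\sigma$. The case $\mu>2\sigma$ is treated after regions II and IV.

In region **II**, put $\beta=1+2\sigma'-\mu$, $\gamma=(\mu-1)/(4\mu)$ and $K=t^{1-\gamma}$. Call a flight short if $S_{n+1}\le K$, and long otherwise. By the argument for (18), the short flights contribute $O(t^{\beta-\gamma(2\sigma'-\mu)})$, both to the mean square of (10) and to (4).

Now expand the mean square of the sum over long flights. Its diagonal terms are exactly the long-flight part of $M_0$, which is $O(t^\beta)$. Restarting the process after the earlier flight shows that the mean number of pairs of long flights is at most $(\mathcal N\,\mathbf P(S>K))^2$. The off-diagonal terms are therefore bounded by

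$$2\,\bar m(t)\,\big(\mathcal N\,\mathbf P(S>K)\big)^2=O(t^{\beta-(\mu-1)/2}).$$

By Cauchy–Schwarz, the cross term between short and long flights is $O(t^{\beta-\gamma(2\sigma'-\mu)/2})$. Taking $\sigma'$ close to $\sigma$ gives $M=M_0+O(t^{2\eta-\delta})$.

In region **IV**, suppose $m(t)\asymp t^{2\sigma}$. Then (18) holds with $\sigma'=\sigma$ and gives $M(t)\le Ct^{2\sigma}$.

For the lower bound, let $u=\delta t$ with $\delta<1/2$, and put

$$B=\sum_n\mathbf E\big[\|Z(T_n)\|^2;T_n\le u\big].$$

The events $\{T_n\le u,\,S_{n+1}>u\}$ are disjoint. On each of them, $\|Z(T_n)\|^2\le2\|Z(u)\|^2+2\bar m(u)$. Hence $\mathbf P(S>u)\,B\le Cu^{2\sigma}$. Keeping only the disjoint events $\{T_n\le u,\,S_{n+1}>t\}$, we obtain for large $t$

$$M(t)\ge\mathbf P(S>t)\big(c\,\mathcal N(u)\,t^{2\sigma}-B\big)\ge\delta^\mu\,(c'-C'\delta^{2\sigma})\,t^{2\sigma}.$$

A small $\delta$ completes the proof.

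---

Now let $\mu>2\sigma$, which includes regions **I** and **III**. By (17) with $K=\infty$, both $\mathbf E\bar m(S)$ and $|b|_0$ are finite, where $b=\mathbf EY_S$. For every $R$,

$$\mathbf E\bar m(S_N)\le R+\mathcal N\,\mathbf E[\bar m(S);\bar m(S)>R].$$

So $\mathbf E\bar m(S_N)=o(\mathcal N)$, and we may replace $Z(t)$ by $\sum_{n<N}W_nY_{S_{n+1}}$.

Convergence of $M/\mathcal N$ will follow from a sector condition, as in Varadhan's argument [14]:

$$|\langle g,(1-G)g'\rangle|\le C\,q(g)^{1/2}q(g')^{1/2}.\tag{20}$$

To verify it, write

$$1-G=a(L)-i\tilde a(L)+A(1-\kappa),\qquad \tilde a(\lambda)=\mathbf E\sin\lambda S.$$

The first term clearly obeys (20). So does the last, because $1-\kappa=Q(1-\kappa)Q$ and $\|QA^*g\|\le\|Qg\|+\|(A^*-1)g\|\le Cq(g)^{1/2}$.

For the middle term, let $\varphi$ be a real function with $\varphi^2\le Ca$ on the spectrum of $L$ and $P\varphi(L)P=0$. Then

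$$\langle g,\varphi(L)g'\rangle=\langle Qg,\varphi(L)g'\rangle+\langle\varphi(L)Pg,Qg'\rangle$$

obeys (20). There are three cases.

- For real $H$, take $\varphi=\tilde a$. It is odd, so $P\varphi(L)P=0$ by (b), and $\tilde a^2\le2a$.
- For non-real $H$ and $\mu>1$, take $\varphi(\lambda)=\lambda\,\mathbf ES$, which qualifies by (c) and (12). On the bounded spectrum of $L$, the remainder satisfies $|\tilde a-\varphi|\le C\,\mathbf E(|\lambda S|^3\wedge|\lambda S|)\le Ca$.
- For $\mu<1$, one has directly $|\tilde a|\le\mathbf E(1\wedge|\lambda|S)\le Ca$.

By (13) and (20), the Lax–Milgram lemma applies in the completion of $\mathcal H$ for the seminorm $q^{1/2}$. It solves $(1-G)g=b$ there. Approximating the solution gives $g_k\in\mathcal H$ such that $b_k'=b-(1-G)g_k$ satisfies $|b_k'|_0\to0$. Since $q(g)\le3\|g\|^2$, also $\|b'_k\|\to0$.

Insert $g_k$ into (15), with $\xi=Y$, and bound the last sum by (14). Every limit point of $(M/\mathcal N)^{1/2}$ then lies within $C|b_k'|_0$ of $(\mathbf E\|\zeta^{(k)}\|^2)^{1/2}$, where

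$$\zeta^{(k)}=Y_S+U_S\mathcal Rg_k-g_k-b_k'.$$

Therefore

$$\Delta=\lim_{t\to\infty}\frac{M(t)}{\mathcal N(t)}=\lim_{k\to\infty}\mathbf E\|\zeta^{(k)}\|^2$$

exists and is finite.

Next we prove (6). The fluctuation of $\mathcal R$ gives $\mathbf E\|\zeta^{(k)}\|^2\ge(1-\rho^2)\|Qg_k\|^2$. With $f=Pg_k$,

$$Y_S^f=\zeta^{(k)}+b_k'-(U_S\mathcal R-1)Qg_k .$$

Letting $k\to\infty$ yields $\Delta_0\le(1+2/\sqrt{1-\rho^2})^2\Delta$.

Conversely, since $\mathcal Rf=f$, replacing $Y$ by $Y^f$ changes $\sum_{n<N}W_nY_{S_{n+1}}$ only by the bounded term $W_Nf-f$. For real $H$, (14) and (16) thus give $\Delta\le C\,\mathbf Em_f(S)$ for every $f$. This proves (6).

The infimum $\Delta_0$ is the analogue of the variational formula for random conductances [15]. It can be bounded below by duality: for every $g$ in the domain of $L$ with $PLg=0$,

$$\Delta_0\ge c\,\frac{|\langle g,J\rangle|^2}{\tau^{-2}\|g\|^2+\|Lg\|^2},\tag{21}$$

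with $c$ depending only on $F$. To see this, put

$$z=(\tau^{-1}+iL)^{-1}J+iL(\tau^{-1}+iL)^{-1}f.$$

By the spectral theorem and (12),

$$\mathbf E\,m_f(S)=\big\langle z,\,2a(L)(1+\tau^{-2}L^{-2})z\big\rangle\ge c\|z\|^2 .$$

Moreover, $\langle(\tau^{-1}-iL)g,z\rangle=\langle g,J\rangle+i\langle Lg,f\rangle=\langle g,J\rangle$. Cauchy–Schwarz now gives (21).

Taking $g=g_0$ shows that $\Delta>0$. This completes the proof of (5) and of the table.

---

Let us turn to the dependence on the collision time, for real $H$. Write $D=\Delta/\mathbf ES$ in region I.

If $m$ is bounded, (6) and (21) give $\Delta\asymp1$ for $\tau\ge1$. The coefficients in regions I and III then scale as $\tau^{-1}$ and $\tau^{-\mu}$, as [1] predicts for $\sigma=0$.

If the Drude weight $\nu_0=\nu(\{0\})$ is positive, then $m(t)\sim\nu_0t^2$. Projecting $Y^f_s$ onto $\ker L$ gives $\Delta_0\ge\nu_0\,\mathbf ES^2$. Hence $D\asymp\tau$ for $\mu>2$, and (8) holds with $C_0=\nu_0$ for $1<\mu<2$. This applies to the clean chain with nearest-neighbor hopping and interaction (the XXZ chain) away from half filling, where $\nu_0>0$ [16].

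Intermediate exponents require (7), which we now prove. Let

$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x).$$

Let $u_E(x,y)$ solve $H\psi=E\psi$ in the variable $x$, with $u_E(y,y)=0$ and $u_E(y+1,y)=1$. This kernel is antisymmetric, so it also solves the equation in $y$.

Take a bounded function $\chi\ge0$ of compact support and $\ell=\lceil\tau\rceil$, and define

$$k(x,y)=\int\chi(E)\,u_E(x,y)\,dE,\qquad g(x,y)=i\,w(x-y)\,k(x,y),$$

where $w(n)=\max(0,1-|n|/\ell)$. Since $w$ is even and $k(x\pm1,x)=\pm\int\chi$, one has $PLg=0$ and

$$|\langle g,J\rangle|=2w(1)\int\chi\ge\int\chi .$$

The kernel $k$ commutes with $H$. So $Lg$ consists of four terms, each a value of $k$ times a difference of neighboring values of $w$. By stationarity,

$$\|g\|\le\Lambda,\qquad\|Lg\|\le\frac{4\Lambda}\ell,\qquad \Lambda^2=2\,\mathbf E\sum_{x=1}^\ell k(x,0)^2 .$$

Simon's version of Carmona's formula [17, Theorem 2.1 and the moment identity following it] states that the polynomials $u_E(1,0),\dots,u_E(\ell,0)$ are orthonormal for the measure

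$$\frac{dE}{\pi\,\big(u_E(\ell+1,0)^2+u_E(\ell,0)^2\big)} .$$

The denominator is at most $\pi\|\mathcal T_E(\ell)\|^2$. Bessel's inequality therefore gives

$$\Lambda^2\le2\pi\int\chi(E)^2\,\mathbf E\|\mathcal T_E(\ell)\|^2\,dE .$$

Choose $\chi=1/\mathbf E\|\mathcal T_E(\ell)\|^2$ on $[-R,R]$, insert $g$ into (21), and let $R\to\infty$. This proves (7). Transfer matrix bounds were used earlier for lower bounds on the free motion [18]; here they control the motion with collisions.

In the random dimer chain [19], $V(2j)=V(2j+1)=\pm v$ with independent fair signs, and the origin is randomized. Assume $0<v<1$ and $v\ne1/\sqrt2$. It is known that

$$\frac2T\int_0^\infty e^{-2t/T}m(t)\,dt=T^{3/2+o(1)}$$

[20; 21, Theorem 3]. Because $\sqrt m$ is subadditive, $m(t)\le4t^{-1}\int_0^tm$. Hence $\sigma=3/4$.

To evaluate (7), write $v=\cos\phi$ and $E=v+\varepsilon$. At $\varepsilon=0$, the two possible transfer matrices $\mathcal D$ across a dimer are $-1$ and, in a suitable basis, the rotation by $2\phi$. In that basis, consider the order-preserving map $\Phi_\varepsilon(O)=\mathbf E\,\mathcal D^{\mathsf T}O\mathcal D$ on symmetric matrices.

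Since $\det\mathcal D=1$, we have $\Phi_\varepsilon(1)=1+\varepsilon O_1+O(\varepsilon^2)$ with $O_1$ traceless. On traceless symmetric matrices, $\Phi_0$ has eigenvalues $(1+e^{\pm4i\phi})/2\neq1$. So we can solve $(1-\Phi_0)O_2=O_1$, and for small $\varepsilon$,

$$\Phi_\varepsilon(1+\varepsilon O_2)\le(1+C\varepsilon^2)(1+\varepsilon O_2).$$

Iteration gives $\mathbf E\|\mathcal T_{v+\varepsilon}(\ell)\|^2\le Ce^{C\varepsilon^2\ell}$. The integral in (7) is therefore at least $c\tau^{-1/2}$. Combining this with (6), we find for $\mu>3/2$, $\tau\ge2$ and every $\delta>0$,

$$c\,\tau^{1/2}\le D\le C_\delta\,\tau^{1/2+\delta}.\tag{22}$$

This is the anomalous Drude scaling $\tau^{2\sigma-1}$ at $\sigma=3/4$, with no relaxation time approximation. Exponential waiting times and uniform phases give the standard dephasing equation $\dot\varrho=-i[H,\varrho]-Q\varrho/\tau$, so (22) covers that model. For longer tails, (5) gives $\eta=5/4-\mu/2$ when $1\le\mu\le3/2$, and $\eta=3/4$ when $\mu\le1$.

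---

In summary, the exponents of the anomalous Drude model hold for general stationary lattice Hamiltonians, including magnetic and interacting ones, despite the correlations between flights. These correlations leave the amplitude of the Lévy walk phase unchanged. For real Hamiltonians, their effect on the collision-dominated phases is captured up to constants by (6). We do not claim that $\Delta_0$ is comparable to $\mathbf Em(S)$ for every Hamiltonian; this was shown for localized and ballistic motion and, at the level of exponents, for the random dimer chain. The results concern disorder-averaged second moments, and the collisions act as a bath at infinite temperature, so the conductivity at finite temperature is not addressed.

---

[1] H. Schulz-Baldes, Phys. Rev. Lett. **78**, 2176 (1997).

[2] T. Albers and G. Radons, Phys. Rev. Lett. **120**, 104501 (2018); arXiv:2202.11653.

[3] M. Bothe, F. Sagués and I. M. Sokolov, Phys. Rev. E **100**, 012117 (2019).

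[4] A. Vezzani, E. Barkai and R. Burioni, Sci. Rep. **10**, 2732 (2020).

[5] H. Schulz-Baldes and J. Bellissard, Rev. Math. Phys. **10**, 1 (1998).

[6] Y. Kang and J. Schenker, J. Stat. Phys. **134**, 1005 (2009).

[7] J. Schenker, Commun. Math. Phys. **339**, 859 (2015); J. Fröhlich and J. Schenker, J. Math. Phys. **57**, 023305 (2016).

[8] J. Schenker, F. Z. Tilocco and S. Zhang, arXiv:1901.06598, Section 1.1.

[9] H. Schomerus and E. Lutz, Phys. Rev. A **77**, 062113 (2008).

[10] C. Guo and Y. Bi, arXiv:2407.19489.

[11] B. Doyon, Commun. Math. Phys. **391**, 293 (2022); D. Ampelogiannis and B. Doyon, arXiv:2112.12747.

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chapters XI and XIV.

[13] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[14] S. R. S. Varadhan, Ann. Inst. H. Poincaré Probab. Statist. **31**, 273 (1995).

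[15] A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[16] X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).

[17] B. Simon, *Orthogonal polynomials with exponentially decaying recursion coefficients*, arXiv:math/0603099.

[18] D. Damanik and S. Tcheremchantsev, Commun. Math. Phys. **236**, 513 (2003).

[19] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[20] S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

[21] S. Jitomirskaya and H. Schulz-Baldes, Commun. Math. Phys. **273**, 601 (2007).
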